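\documentclass[12pt,a4paper,notitlepage]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Factorials modulo $p$ in short intervals]
{\bf Factorials modulo $p$ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\bfseries R\'esum\'e\end{center}
{\small Cette note donne une preuve courte et autonome d'un th\'eor\`eme de
Klurman et Munsch, selon lequel $n!$ prend au moins $\sqrt{3N/2}$ valeurs
modulo $p$ sur un intervalle de longueur $N\gg p^{1/4+\varepsilon}$. Elle ne
fait appel qu'\`a l'in\'egalit\'e de H\"older et \`a la majoration du nombre
de racines d'un polyn\^ome par son degr\'e. Elle s'applique d\`es que $N$
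d\'epasse une constante absolue et fournit aussi la minoration
$\frac13N^{9/17}$.\par}

\bigskip
\begin{center}\bfseries Abstract\end{center}
{\small We give a short self-contained proof of the theorem of Klurman and
Munsch that $n!$ takes at least $\sqrt{3N/2}$ values modulo $p$ on an interval
of length $N\gg p^{1/4+\varepsilon}$. The only tools are H\"older's inequality
and the fact that a polynomial of degree $d$ has at most $d$ roots. The proof
applies as soon as $N$ exceeds an absolute constant, and it also gives the
lower bound $\frac13N^{9/17}$.\par}

\section{Introduction}

Given a prime $p$ and integers $0\le H<H+N\le p-1$, write $V(H,N)$ for the
number of different residues modulo $p$ among $H!,(H+1)!,\dots,(H+N)!$. It is
expected that $V(0,p-1)\sim(1-1/e)p$ (see \cite[F11]{Guy}), but the known lower
bounds are far smaller. The pair $((n-1)!,n!)$ determines $n$ through its
quotient, so that
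\begin{equation}\label{trivial}
V(H,N)^2\ge N.
\end{equation}

For the complete interval, the constant in \eqref{trivial} was improved by
M.~Garaev, F.~Luca and I.~Shparlinski \cite{GLS}, and then by Y.-G.~Chen and
L.-X.~Dai \cite{ChenDai}. Short intervals were treated by O.~Klurman and
M.~Munsch, whose main theorem \cite[Theorem 2.1]{KM} states that
\begin{equation}\label{KMbound}
V(H,N)\ge\sqrt{\tfrac32N}\qquad\text{for } N\gg p^{1/4+\varepsilon}.
\end{equation}
They compare the pairs $(n!,(n+1)!)$ with the pairs $(n!,(n+2)!)$. This takes
Wilson's theorem, a bound for the number of solutions of $(n!)^2\equiv P(n)$,
and the Burgess estimate for character sums, which is responsible for the
condition on $N$.

M.~Garaev and J.~Hern\'andez \cite{GH} pointed out that this condition can be
relaxed by using results on congruences with variables in short intervals.
They also obtained larger bounds for $p^{1/2+\varepsilon}<N=o(p)$ by means of
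exponential sums along curves, a method carried further by A.~Grebennikov,
A.~Sagdeev, A.~Semchankau and A.~Vasilevskii \cite{GSSV}.

The work closest to ours is that of X.~Hu \cite{Hu1}, who observed that the
identity
\begin{equation}\label{identity}
(n+1)!=n!+\frac{(n!)^2}{(n-1)!}
\end{equation}
gives rise to a two-parameter family of affine maps relating values of the
factorial to one another. By applying the point--line incidence theorem of
S.~Stevens and F.~de Zeeuw \cite{SdZ} to their graphs, Hu proved that
$V(0,p-1)\gg p^{8/15}$. The same method gives $V(H,N)\gg N^{8/15}$
\cite[Corollary 3.4]{Hu2}, and hence a second proof of \eqref{KMbound}, whose
difficulty lies in the incidence theorem. One may use instead the recent
Szemer\'edi--Trotter theorem of M.~Lewko \cite{Lewko}, proved by the polynomial
method.

The purpose of this note is to prove \eqref{KMbound} with neither character
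sums nor an incidence theorem. We keep Hu's idea of passing to affine maps, and
add one observation. An affine map preserves the ratio $(w-u)/(v-u)$ of three
points. For the three points $1/m!$, $1/(m-i)!$, $1/(m-j)!$, with $0<i<j$
small, this ratio is a nonconstant rational function of $m$ of small degree.
The three images therefore determine, up to a few choices, \emph{both the index
$m$ and the map}. Counting the possible images then gives the theorem.

Two smaller ingredients are also borrowed. Passing to nearby indices in order
to turn a condition on factorials into a polynomial equation is a device of
\cite{GLS} and \cite[Lemma 2.4]{KM}. Our use of H\"older's inequality is the
standard lower bound for the number of walks of length three in a graph (see
\cite{BR} and \cite[Lemma 2.1]{KT}). Everything that we need is proved below.

\section{Lower bound for $V(H,N)$}

Our result is the following.

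\begin{theorem}\label{main}
Let $p$ be a prime and let $H\ge0$, $N\ge2$ be integers with $H+N\le p-1$. Then
\[
V(H,N)\ge\sqrt{\tfrac32N}\qquad\text{whenever } N\ge 6\cdot10^6.
\]
Moreover, $V(H,N)\ge\frac13N^{9/17}$ for all $N\ge 2$.
\end{theorem}

The threshold does not depend on $p$, so the first assertion contains
\eqref{KMbound}.

From now on factorials are regarded as elements of $\F_p^*$. Put
\[
I=\{H,\dots,H+N\},\qquad A=\{n!:n\in I\},\qquad k=|A|=V(H,N),
\]
and $A^{-1}=\{1/a:a\in A\}$. An element of $I$ is determined by its residue
modulo $p$. For $b,c\in A$ define
\[
g_{b,c}(x)=\frac{b^2x+b-c}{c^2},\qquad
M_{b,c}=\bigl\{m\in I:\ g_{b,c}(1/m!)\in A^{-1}\bigr\}.
\]
We need two lemmas. The first says that the sets $M_{b,c}$ are large on
average when $k$ is small. The second says that they seldom contain three
nearby integers.

\begin{lemma}\label{many}
We have
\[
\sum_{b,c\in A}|M_{b,c}|\ge\frac{(N-1)^3}{k^2}.
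\]
\end{lemma}

\begin{proof}
Let $J=\{H+1,\dots,H+N-1\}$, and let $T$ be the number of triples
$(m,n,l)\in I\times J\times J$ such that
\[
m!=(n-1)!\qquad\text{and}\qquad (n+1)!=(l+1)!.
\]
Given such a triple, put $b=n!$ and $c=l!$. By \eqref{identity},
\[
b+\frac{b^2}{m!}=(n+1)!=(l+1)!=c+\frac{c^2}{(l-1)!}.
\]
Thus $g_{b,c}(1/m!)=1/(l-1)!$, and so $m\in M_{b,c}$. From $(b,c,m)$ we recover
first $n=b/m!$ and then $l+1=(n+1)!/c$. Hence $\sum_{b,c}|M_{b,c}|\ge T$.

For $n\in J$, let $r(n)\ge1$ be the number of $m\in I$ with $m!=(n-1)!$, and let
$s(n)\ge1$ be the number of $l\in J$ with $(l+1)!=(n+1)!$. The indices $n$ with
a given value of $(n-1)!$ contribute at most $1$ to $\sum_{n\in J}1/r(n)$, so
this sum is at most $k$. Likewise $\sum_{n\in J}1/s(n)\le k$. H\"older's
inequality now gives
\[
(N-1)^3\le\Bigl(\sum_{n\in J}r(n)s(n)\Bigr)
\Bigl(\sum_{n\in J}\frac1{r(n)}\Bigr)\Bigl(\sum_{n\in J}\frac1{s(n)}\Bigr)
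\le Tk^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{few}
Fix integers $0<i<j$. There are at most $2jk^3$ triples $(b,c,m)$ with
$b,c\in A$, $b\ne c$ and $m,\,m-i,\,m-j\in M_{b,c}$.
\end{lemma}

\begin{proof}
Given such a triple, let $u,v,w\in A^{-1}$ be the images of $1/m!$, $1/(m-i)!$,
$1/(m-j)!$ under $g_{b,c}$. With $\theta=b/c\ne0,1$ and
$f_d(t)=t(t-1)\cdots(t-d+1)-1$, we have
\begin{equation}\label{uvw}
u=\frac{\theta^2}{m!}+\frac{\theta-1}{c},\qquad
v-u=\frac{\theta^2}{m!}f_i(m),\qquad
w-u=\frac{\theta^2}{m!}f_j(m).
\end{equation}
If $v=u$, then $m$ is a root of $f_i$. This accounts for at most $ik^2$
triples $(b,c,m)$.

Now fix one of the $k^2(k-1)$ possible values of $(u,v,w)$ with $v\ne u$. By
\eqref{uvw}, $m$ is a root of the polynomial
\[
(v-u)f_j(t)-(w-u)f_i(t),
\]
whose degree is exactly $j$. So there are at most $j$ choices for $m$. The
second equation in \eqref{uvw} then leaves at most two choices for $\theta$.
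Since $\theta\neq1$, the first equation determines $c$, and finally
$b=\theta c$. Altogether there are at most $ik^2+2jk^2(k-1)\le2jk^3$ triples.
\end{proof}

It remains to compare the two estimates.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $D\ge2$ be an integer, and cut $I$ into at most $N/D+1$ blocks of at most
$D$ consecutive integers. If $m\in M_{b,c}$ is not one of the two smallest
elements of $M_{b,c}$ in its block, then $m-i,\,m-j\in M_{b,c}$ for some
$0<i<j<D$. We apply Lemma \ref{few} when $b\ne c$, and the bound
$|M_{b,c}|\le N+1$ when $b=c$, to get
\[
\sum_{b,c\in A}|M_{b,c}|\le 2k(k-1)\Bigl(\frac ND+1\Bigr)
+\sum_{0<i<j<D}2jk^3+k(N+1).
\]
The sum over $i,j$ is at most $\frac23D^3k^3$. Since $N\le k^2$ by
\eqref{trivial}, we also have $2k(k-1)+k(N+1)\le2k^3\le\frac13D^3k^3$. Lemma
\ref{many} therefore yields
\begin{equation}\label{key}
\frac{(N-1)^3}{k^2}\le\frac{2k^2N}{D}+D^3k^3.
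\end{equation}

Suppose that $k^2<\frac32N$ and take $D=6$. As $6^3(3/2)^{3/2}<397$, inequality
\eqref{key} gives
\[
\tfrac23N^2-2N<\tfrac12N^2+397N^{3/2}.
\]
Hence $\sqrt N<6\cdot399$, and so $N<6\cdot10^6$. This proves the first
assertion.

For the second, write $k=\kappa N^{9/17}$ and take $D=\lceil N^{2/17}\rceil$,
so that $2\le D\le2N^{2/17}$. Multiplying \eqref{key} by $k^2/N^3$ and using
$N-1\ge N/2$, we obtain $\frac18\le2\kappa^4+8\kappa^5$. This forces
$\kappa>\frac13$.
\end{proof}

\begin{remark}
The choice $D=6$ has a simple explanation. If $k^2<\frac32N$, then by Lemma
\ref{many} the sets $M_{b,c}$ have average density at least $\frac49-o(1)$ in
$I$, which is more than two elements per block of six. This produces $\gg N^2$
triples $(b,c,m)$ of the kind counted in Lemma \ref{few}, whereas that lemma
allows only $O(k^3)=O(N^{3/2})$ of them.
\end{remark}

\section{Concluding remarks}

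The exponent $9/17=0.529\ldots$ is slightly smaller than Hu's
$8/15=0.533\ldots$, so what is new in Theorem \ref{main} is its proof. Hu's
argument uses the factorial sequence only to produce many solutions of
$z=y+y^2/x$ in $A$. A finite subfield has many such solutions too, and an
incidence theorem is then needed to exclude this kind of behaviour. Lemma
\ref{few} keeps track of the order in which the sequence visits $A$, and this
is why counting the roots of a polynomial is enough.

In particular, the proof uses no property of prime fields. Let $u_0,\dots,u_N$
be nonzero elements of any field with $u_n=(\alpha+n)u_{n-1}$ for
$1\le n\le N$, where $\alpha,\alpha+1,\dots,\alpha+N$ are distinct. On replacing
$n!$ by $u_n$ and the residue of $n$ by $\alpha+n$ throughout Section 2, we see
that both bounds of Theorem \ref{main} hold for the number of distinct $u_n$.

\end{document}
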